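\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CP}{\textsc{C-Planarity}}
\newcommand{\etal}{\emph{et~al.}}

\title{Embedded Flat Clustered Planarity\\ in Subexponential Time: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \CP{} problem asks whether a graph with clustered vertices has a planar drawing in which every cluster lies in its own disc and no edge crosses a disc boundary twice. Da~Lozzo, Eppstein, Goodrich, and Gupta solved it in $2^{O(\sqrt{\ell n}\log n)}$ time for embedded flat clustered graphs with $n$ vertices and maximum face size~$\ell$. We give a short proof of their theorem. Placing a triangular grid in each face turns the problem into a search for disjoint connected subgraphs in a planar graph with $O(\ell n)$ vertices, which we carry out by trying all labels on a planar separator. The same reduction also gives their fixed-parameter algorithm in a few lines.
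\end{abstract}

\section{Introduction}\label{se:intro}

A \emph{flat clustered graph} $\C$ consists of a graph $G$ and a partition of its vertices into \emph{clusters} $V_1,\dots,V_q$. A \emph{c-planar drawing} of $\C$ is a planar drawing of $G$ together with disjoint closed discs $D_1,\dots,D_q$, such that $D_\mu$ contains the drawing of $G[V_\mu]$ and no edge crosses the boundary of a disc more than once. We call $\C$ \emph{c-planar} if such a drawing exists, and \CP{} is the problem of deciding this. If $\C$ is \emph{embedded}, the drawing must also respect a given combinatorial embedding of~$G$.

The problem goes back to Lengauer~\cite{Len} and to Feng, Cohen, and Eades~\cite{FCE}, who solved it when the clusters induce connected subgraphs. For embedded flat instances, Di~Battista and Frati~\cite{DF} handled faces of size at most five, and Chimani \etal~\cite{CDFK} handled faces with at most two vertices from each cluster. Da~Lozzo, Eppstein, Goodrich, and Gupta~\cite{DEGG18} obtained the bound $2^{O(\sqrt{\ell n}\log n)}$ for maximum face size~$\ell$. They raise the connectivity of~$G$, cut it along one of Miller's cycle separators~\cite{Mil}, and replace each side in turn by triangulated gadgets that encode how the clusters are connected on that side. Much of their proof is spent showing that the solutions for the two sides can be glued together.

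Faster algorithms have been found since. The same authors~\cite{DEGG21} reached $2^{O(\sqrt n)}$ time for bounded face size, by making $G$ $2$-connected and merging non-crossing partitions along a bond-carving decomposition of its dual. Fulek and T\'oth~\cite{FT} then solved the general problem in polynomial time, and Bl\"asius, Fink, and Rutter~\cite{BFR} solved it in quadratic time. Both of these algorithms pass to a more general embedding problem and simplify its instances by a system of reduction operations. Each of these later results takes a substantial proof.

\paragraph{New Results.}
Our contribution is a shorter route to the main theorem of~\cite{DEGG18}, rather than a better running time. It has two steps.
\begin{itemize}
\item[$\diamond$] One fixed planar graph with $O(\ell n)$ vertices can accommodate every way of connecting the clusters through the faces of $G$ (Lemma~\ref{le:grid}).
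\item[$\diamond$] Disjoint connected subgraphs in a planar graph can be certified by labels that are checked one edge at a time. Once a separator is labeled, its two sides are independent (Lemma~\ref{le:labels}).
\end{itemize}
After the first step, the embedding is never looked at again. We therefore need no connectivity augmentation, no cycle separators or carving decompositions, and no merging of partitions or drawings. The only results used without proof are the characterization of c-planarity from which~\cite{DEGG18} and~\cite{DEGG21} also start, and the Lipton--Tarjan separator theorem. Section~\ref{se:algorithm} contains the whole argument. Section~\ref{se:mso}, which is not needed for it, recovers the fixed-parameter result of~\cite{DEGG18}.

The individual techniques are familiar. Grids are a standard way of turning non-crossing curves into disjoint paths; see, e.g., Wang~\cite{Wang}. Certifying a spanning tree by parents and depths comes from distributed computing~\cite{AKY,KKP}. The recursion in Lemma~\ref{le:labels} is the nonserial dynamic programming of Lipton and Tarjan~\cite{LT80}. We have not seen these techniques combined for \CP{} before.

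\section{Definitions and Preliminaries}\label{se:prel}

From now on, \emph{c-graph} means embedded flat clustered graph. As in~\cite{DEGG18}, the graph $G$ is simple and connected, its embedding is planar, and the choice of the outer face is free. We assume that $G$ has $n\ge 3$ vertices, and we fix a drawing of it on the sphere with the given embedding.

Every face $f$ is then an open disc. Its \emph{size} $|f|$ is the length of its boundary walk, and the $|f|$ occurrences of vertices on this walk are its \emph{corners}. A cut-vertex may occupy several corners of one face. We write $\ell$ for the maximum face size. By Euler's formula,
\begin{equation}\label{eq:euler}
\ell\le\sum_f |f| = 2|E(G)|\le 6n .
\end{equation}

\paragraph{Clustered Planarity.}
A c-graph is \emph{hole-free} if the outer face can be chosen so that no cycle within one cluster encloses a vertex of another cluster. A \emph{saturation} is a set of new edges, drawn without crossings inside the faces of $G$, such that each new edge joins two distinct vertices of one cluster and every cluster induces a connected subgraph once the new edges are added.

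\begin{theorem}[Di~Battista and Frati~\cite{DF}]\label{th:char}
A c-graph is c-planar if and only if it is hole-free and has a saturation. Whether it is hole-free can be tested in $O(n)$ time.
\end{theorem}

In~\cite{DF} the new edges are taken from a restricted set of candidates, but this makes no difference. Indeed, no edge of an inclusion-minimal saturation lies on a cycle within its cluster. Adding such a saturation to a hole-free c-graph thus gives a hole-free c-graph with connected clusters, which is c-planar by the restricted statement.

\paragraph{Separators.}
We use the planar separator theorem in its basic form, which does not require the graph to be connected.

\begin{theorem}[Lipton and Tarjan~\cite{LT79}]\label{th:sep}
The vertices of a planar graph with $u$ vertices can be partitioned, in $O(u)$ time, into sets $A$, $B$, and $S$ such that $|A|,|B|\le 2u/3$, $|S|\le\sqrt{8u}$, and no edge joins $A$ to $B$.
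\end{theorem}

\paragraph{Connectors.}
Let $V_1,\dots,V_q$ be disjoint nonempty vertex sets in a graph $P$. A \emph{connector} for them is a family of pairwise disjoint sets $W_1,\dots,W_q\subseteq V(P)$ such that, for every $\mu$, we have $V_\mu\subseteq W_\mu$ and $P[W_\mu]$ is connected. Finding one is known as the \textsc{Disjoint Connected Subgraphs} problem; see~\cite{HPW}.

\section{A Subexponential-Time Algorithm via Grids}\label{se:algorithm}

Let $f$ be a face of $G$, and let $v_1,\dots,v_k$ be the vertices at its corners, in order. The \emph{triangular grid} $T_f$ has a \emph{grid node} $(x,y)$ for all integers $1\le x\le y\le k$, and two grid nodes are adjacent when they are at distance one in $\mathbb{Z}^2$. The nodes $(1,1),\dots,(k,k)$ appear in this order on the outer face of $T_f$. We can therefore draw $T_f$ inside $f$ and join each $(i,i)$ to $v_i$, through the $i$-th corner, without crossings; refer to Fig.~\ref{fig:grid}. Doing so in every face yields a connected plane graph $P\supseteq G$.

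\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (1,-.7) -- (6,-.7) .. controls (9,-.7) and (5.5,3) .. (3.5,3)
      .. controls (1.5,3) and (-2,-.7) .. (1,-.7);
\foreach \i in {1,...,6}{
  \draw[gray] (\i,-.7) -- (\i,0) -- ({(\i+6)/2},{(6-\i)/2});
  \draw[gray] (\i,0) -- ({(\i+1)/2},{(\i-1)/2});
}
\draw[blue,line width=2pt] (1,-.7) -- (1,0) -- (2.5,1.5) -- (4,0) -- (4,-.7);
\draw[blue,line width=2pt] (4,0) -- (5,1) -- (6,0) -- (6,-.7);
\draw[red,line width=2pt] (2,-.7) -- (2,0) -- (2.5,.5) -- (3,0) -- (3,-.7);
\foreach \i in {1,...,6}{
  \foreach \j in {\i,...,6}{
    \filldraw[fill=white] ({(\i+\j)/2},{(\j-\i)/2}) circle (2pt);
  }
  \fill (\i,-.7) circle (3pt) node[below=3pt] {$v_{\i}$};
}
\node[left] at (2.45,1.6) {\small$(1,4)$};
\end{tikzpicture}
\caption{The grid in a face of size six. The hooks of edges $v_1v_4$ and $v_4v_6$ of one cluster are blue. The hook of edge $v_2v_3$ of another cluster is red.}
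\label{fig:grid}
\end{figure}

\begin{lemma}\label{le:grid}
The c-graph $\C$ has a saturation if and only if its clusters have a connector in $P$.
\end{lemma}

\begin{proof}
($\Rightarrow$) Each edge of the saturation joins two corners $i<j$ of some face. Its \emph{hook} is the path
\[
v_i,\ (i,i),\ (i,i+1),\ \dots,\ (i,j),\ (i+1,j),\ \dots,\ (j,j),\ v_j
\]
through the grid of that face. Let $W_\mu$ consist of $V_\mu$ and the nodes on the hooks of the new edges of $V_\mu$. Then $P[W_\mu]$ is connected, because every new edge has been replaced by a path with the same ends.

It remains to show that hooks of different clusters share no grid node. Suppose that $(x,y)$ lies on two such hooks, one for corners $i<j$ and one for corners $i'<j'$ of the same face. The four corners are distinct, since the clusters differ. Every grid node on the first hook has $x=i$ or $y=j$, and every grid node on the second has $x=i'$ or $y=j'$. Up to exchanging the hooks, we thus have $(x,y)=(i',j)$. From $i\le x\le y\le j'$ we get $i<i'<j<j'$. The ends of the two new edges then alternate around the face, so these edges cross, a contradiction.

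($\Leftarrow$) Keep $G$ and the subgraphs $P[W_\mu]$, and erase the rest of $P$. While some $W_\mu$ contains a grid node, its connectivity gives an edge from a grid node $z\in W_\mu$ to a vertex $v\in V_\mu$. Contract this edge by sliding $z$ into $v$. The drawing stays planar, the drawing of $G$ does not change, and $W_\mu$ stays connected. In the end $W_\mu=V_\mu$ for every $\mu$, and each remaining edge outside $G$ has both ends in one cluster. After we discard loops, these edges form a saturation.
\end{proof}

The next lemma holds for arbitrary connected planar graphs and makes no use of a drawing.

\begin{lemma}\label{le:labels}
Given a connected planar graph $P$ with $N\ge2$ vertices and disjoint nonempty sets $V_1,\dots,V_q\subseteq V(P)$, we can decide in $N^{O(\sqrt N)}$ time whether these sets have a connector.
\end{lemma}

\begin{proof}
Fix a \emph{root} $r_\mu$ in each $V_\mu$. A \emph{label} for a vertex $z$ consists of
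\begin{itemize}
\item a color $\chi(z)\in\{1,\dots,q\}$, which must be $\mu$ if $z\in V_\mu$;
\item a depth $d(z)\in\{0,\dots,N-1\}$; and
\item unless $z$ is a root, a parent $p(z)$, which must be a neighbor of $z$.
\end{itemize}
Each vertex has at most $N^3$ possible labels. An edge $zw$ is \emph{satisfied} by the labels of its ends if
\[
p(z)=w \quad\Longrightarrow\quad \chi(w)=\chi(z)\ \text{ and }\ d(w)<d(z),
\]
and the same holds with $z$ and $w$ exchanged.

We claim that a connector exists if and only if some labeling satisfies all edges. Given a connector, add unused vertices one by one to sets that contain a neighbor, until the sets cover the connected graph $P$. Color $W_\mu$ with $\mu$, and take depths and parents from a spanning tree of $P[W_\mu]$ rooted at $r_\mu$. This satisfies all edges. Conversely, given such a labeling, let $W_\mu\supseteq V_\mu$ be the set of vertices of color $\mu$. Following parents from any vertex of $W_\mu$ preserves the color and decreases the depth. The walk therefore stays in $W_\mu$ and ends at a root, which must be $r_\mu$. Hence $P[W_\mu]$ is connected, and the claim follows.

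We search for the labeling recursively. A call receives a set $U\subseteq V(P)$ and a list of allowed labels for each vertex of $U$. It decides whether labels can be chosen from the lists so as to satisfy all edges of $P[U]$. The first call has $U=V(P)$ and allows all labels.

If $U$ is empty, accept. Otherwise, split $P[U]$ into $A$, $B$, and $S$ by Theorem~\ref{th:sep}, and try each choice of allowed labels for $S$ that satisfies the edges of $P[S]$. For the current choice, drop from the lists of $A\cup B$ every label that would leave an edge to $S$ unsatisfied, and recurse on $A$ and on $B$. Accept if both calls accept for some choice. This is correct because no edge joins $A$ to $B$.

The time $t(u)$ for a call with $|U|\le u$ obeys $t(0)=O(1)$ and, for $u\ge1$,
\[
t(u)\ \le\ N^{3\sqrt{8u}}\,\bigl(2\,t(\lfloor 2u/3\rfloor)+N^{O(1)}\bigr)\ \le\ N^{a\sqrt u}\;t(\lfloor 2u/3\rfloor),
\]
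where $a$ is an absolute constant. Unrolling gives a total exponent of at most $a\sqrt N\sum_{h\ge0}(2/3)^{h/2}$, which is less than $6a\sqrt N$. Thus $t(N)=N^{O(\sqrt N)}$.
\end{proof}

The two lemmas give the main theorem of~\cite{DEGG18}.

\begin{theorem}\label{th:main}
For embedded flat clustered graphs with $n$ vertices and maximum face size $\ell$, \CP{} is decidable in $2^{O(\sqrt{\ell n}\,\log n)}$ time.
\end{theorem}

\begin{proof}
Reject if the input is not hole-free. Otherwise, by Theorem~\ref{th:char} and Lemma~\ref{le:grid}, it is c-planar exactly when its clusters have a connector in $P$. By~\eqref{eq:euler}, the number of vertices of $P$ is
\[
N\ =\ n+\sum_f\frac{|f|\,(|f|+1)}{2}\ \le\ n+3(\ell+1)n\ =\ O(\ell n),
\]
and $\log N=O(\log n)$. We build $P$ in $O(N)$ time and apply Lemma~\ref{le:labels}, which takes $N^{O(\sqrt N)}=2^{O(\sqrt{\ell n}\,\log n)}$ time.
\end{proof}

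\section{An MSO Formulation via Grids}\label{se:mso}

Lemma~\ref{le:grid} also yields the second result of~\cite{DEGG18}, with no need for a planarity predicate or a $3$-connected instance. Following~\cite{DEGG18}, who adapt a notion of Borradaile \etal~\cite{BELW}, let the \emph{embedded-width} of $G$ be the least width of a tree decomposition in which every face has all its vertices in a common bag.

We use Courcelle's theorem~\cite{Cou} together with Bodlaender's algorithm~\cite{Bod}. They decide whether an $N$-vertex graph of treewidth $\tau$, with some vertex sets marked, satisfies a monadic second-order (MSO) formula $\phi$. The time is $N$ times a computable function of $\tau$ and $|\phi|$.

\begin{theorem}\label{th:fpt}
There is a computable function $g$ such that \CP{} is decidable in $g(w,c)\cdot n$ time for $n$-vertex c-graphs with embedded-width $w$ and $c$ disconnected clusters.
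\end{theorem}

\begin{proof}
The boundary of a face has at most $w+1$ vertices, and hence at most $3(w+1)$ edges. So $\ell\le6(w+1)$, and $P$ has size $O(wn)$. Take a decomposition witnessing the embedded-width. For each face $f$, choose a bag containing its vertices, and attach to it a new leaf bag consisting of these vertices and the nodes of $T_f$. This shows that $P$ has treewidth $O(w^2)$.

Let $V_1,\dots,V_c$ be the disconnected clusters. For any other cluster we may take $W_\mu=V_\mu$. A connector thus exists if and only if $P$, with $V(G),V_1,\dots,V_c$ marked, satisfies
\[
\exists W_1,\dots,W_c\ \Bigl[\ \bigwedge_{\mu\le c}\bigl(W_\mu\cap V(G)=V_\mu\ \wedge\ \mathrm{conn}(W_\mu)\bigr)\ \wedge\bigwedge_{\mu<\nu\le c}W_\mu\cap W_\nu=\emptyset\ \Bigr].
\]
Here $\mathrm{conn}(W)$ says that every nonempty $X\subsetneq W$ has a neighbor in $W\setminus X$. This is an MSO formula that depends only on $c$. The statement now follows from Theorem~\ref{th:char}, Lemma~\ref{le:grid}, and Courcelle's theorem.
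\end{proof}

The dependence on $c$ is known to be avoidable~\cite{DEGG21}.

\section{Conclusions and Open Problems}\label{se:conclusions}

We have derived the subexponential-time and fixed-parameter algorithms of~\cite{DEGG18} from a single reduction to disjoint connected subgraphs. Two questions remain. (1)~Is there an equally short argument that removes the logarithm from the exponent, as~\cite{DEGG21} does for bounded face size? (2)~Does the graph $P$ lead to a short proof that embedded flat instances can be solved in polynomial time? Such a proof would have to exploit the structure of $P$, since finding a connector in a general planar graph includes the NP-hard planar disjoint paths problem~\cite{Lyn}.

\begin{thebibliography}{99}
\small

\bibitem{AKY} Y.~Afek, S.~Kutten, M.~Yung. The local detection paradigm and its applications to self-stabilization. \emph{Theoret. Comput. Sci.} 186, 1997.

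\bibitem{BFR} T.~Bl\"asius, S.~D.~Fink, I.~Rutter. Synchronized planarity with applications to constrained planarity problems. \emph{ACM Trans. Algorithms} 19(4), 2023. arXiv:2007.15362.

\bibitem{Bod} H.~L.~Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25(6), 1996.

\bibitem{BELW} G.~Borradaile, J.~Erickson, H.~Le, R.~Weber. Embedded-width: A variation of treewidth for plane graphs. Preprint, 2017.

\bibitem{CDFK} M.~Chimani, G.~Di~Battista, F.~Frati, K.~Klein. Advances on testing c-planarity of embedded flat clustered graphs. \emph{Graph Drawing}, 2014. arXiv:1408.2595.

\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. \emph{Inform. and Comput.} 85(1), 1990.

\bibitem{DEGG18} G.~Da~Lozzo, D.~Eppstein, M.~T.~Goodrich, S.~Gupta. Subexponential-time and FPT algorithms for embedded flat clustered planarity. \emph{WG}, 111--124, 2018. arXiv:1803.05465.

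\bibitem{DEGG21} G.~Da~Lozzo, D.~Eppstein, M.~T.~Goodrich, S.~Gupta. C-planarity testing of embedded clustered graphs with bounded dual carving-width. \emph{Algorithmica} 83(8), 2471--2502, 2021. arXiv:1910.02057.

\bibitem{DF} G.~Di~Battista, F.~Frati. Efficient c-planarity testing for embedded flat clustered graphs with small faces. \emph{J. Graph Algorithms Appl.} 13(3), 2009.

\bibitem{FCE} Q.-W.~Feng, R.~F.~Cohen, P.~Eades. Planarity for clustered graphs. \emph{ESA}, 1995.

\bibitem{FT} R.~Fulek, C.~D.~T\'oth. Atomic embeddability, clustered planarity, and thickenability. \emph{J. ACM} 69(2), 13:1--13:34, 2022.

\bibitem{HPW} P.~van~'t~Hof, D.~Paulusma, G.~J.~Woeginger. Partitioning graphs into connected parts. \emph{Theoret. Comput. Sci.} 410, 2009.

\bibitem{KKP} A.~Korman, S.~Kutten, D.~Peleg. Proof labeling schemes. \emph{Distrib. Comput.} 22(4), 2010.

\bibitem{Len} T.~Lengauer. Hierarchical planarity testing algorithms. \emph{J. ACM} 36(3), 1989.

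\bibitem{LT79} R.~J.~Lipton, R.~E.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36(2), 1979.

\bibitem{LT80} R.~J.~Lipton, R.~E.~Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9(3), 1980.

\bibitem{Lyn} J.~F.~Lynch. The equivalence of theorem proving and the interconnection problem. \emph{ACM SIGDA Newsletter} 5(3), 1975.

\bibitem{Mil} G.~L.~Miller. Finding small simple cycle separators for 2-connected planar graphs. \emph{J. Comput. System Sci.} 32(3), 1986.

\bibitem{Wang} Y.~Wang. The single-face ideal orientation problem in planar graphs. arXiv:1908.10942, 2019.

\end{thebibliography}
\end{document}
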